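# Groups with countably many quasi-isometries are rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated group $G$ either has continuum many quasi-isometries, up to bounded distance, or is virtually isomorphic to every finitely generated group quasi-isometric to it. So a Morse boundary with at least three points and countably many 2-stable quasi-Möbius symmetries determines its group up to virtual isomorphism. For groups whose Morse boundary has at least three points, we also show that all quasi-isometries are algebraic if and only if they satisfy unique continuation. If such a group has no codimension-one subgroup, both conditions are equivalent to countability.

## 1 Introduction

Paulin [Pa] showed that the boundary of a hyperbolic group, with its cross-ratio, determines the group up to quasi-isometry. Using the Morse boundary of Cordes [Co], this was extended to CAT(0) groups by Charney and Murray [CM], to hierarchically hyperbolic groups by Mousley and Russell [MR], and to all finitely generated groups by Charney, Cordes and Murray [CCM], provided the boundary has at least three points. These theorems recover the geometry of a group. It remains to ask when they recover the group itself.

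This is the problem of quasi-isometric rigidity. It has been solved for non-uniform lattices [Sc, Es], for $\mathrm{PSL}_2(\mathbb Z[1/p])$ [Ta], for surface-by-Schottky groups [FM], for mapping class groups [BKMM], and for other families. Apart from low-dimensional exceptions, the quasi-isometry group $\mathrm{QI}(G)$ in these examples is countable. In each case one first identifies it explicitly and then deduces rigidity from that description. We show that countability alone is enough, for every finitely generated group.

A quasi-isometry is *algebraic* if it is at bounded distance from a homomorphism, after passing to a finite-index subgroup of the source and dividing the target by a finite normal subgroup. Two groups are *virtually isomorphic* if there is an algebraic quasi-isometry between them.

**Main Theorem.** *Let $G$ be a finitely generated group with $|\mathrm{QI}(G)|<2^{\aleph_0}$.*

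1. *Every finitely generated group quasi-isometric to $G$ is virtually isomorphic to $G$.*
2. *Suppose the Morse boundary of $G$ has at least three points and $G$ has no codimension-one subgroup. Then every quasi-isometry of $G$ is algebraic.*

Part (1) needs no curvature or finite presentation hypothesis. It allows $G$ to have infinite index in $\mathrm{QI}(G)$, and it assumes no uniformity of constants.

When the Morse boundary has at least three points we prove more. Theorem 4.2 replaces $G$ by a locally compact group of isometries. Theorem 4.3 shows that all quasi-isometries are algebraic exactly when no nontrivial one is close to the identity on arbitrarily large balls. Theorem 4.5 describes the only way the conclusion of (2) could fail in the presence of codimension-one subgroups. We do not know whether that exceptional case occurs, and we do not prove that $\mathrm{QI}(G)$ is countable for any new family of groups.

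The proofs treat quasi-isometries with fixed constants as the points of a dynamical system. This is Gromov's topological coupling [Gr, 0.2.C], also used by Shalom [Sh]. A Cantor set construction in the style of Mycielski [My] shows that a minimal subsystem contains either continuum many inequivalent maps or finitely many. In the second case we obtain a quasihomomorphism. Its defect is virtually central, as in the work of Fujiwara and Kapovich [FK], and an infinite defect group would again give continuum many quasi-isometries. Theorem 4.3 adapts Schwartzman's construction of asymptotic pairs in expansive systems (see [BL]). Theorem 4.5 is modelled on the analysis of countable tiling spaces by Ballier, Durand and Jeandel [BDJ].

Section 2 recalls what we need about the Morse boundary. Section 3 studies spaces of quasi-isometries. Section 4 proves the theorems above, and Section 5 translates them to the boundary.

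## 2 Background and definitions

### 2.1 Coarse geometry

For $K\ge1$, a map $f\colon Y\to X$ is a *$K$-quasi-isometry* if
$$\tfrac1K d(y,y')-K\le d(f(y),f(y'))\le Kd(y,y')+K\qquad\text{for all }y,y'\in Y,$$
and every point of $X$ is within $K$ of some point of $f(Y)$. Such a map has a quasi-inverse $\bar f$ with constants depending only on $K$. We write $d_\infty(f,f')=\sup_y d(f(y),f'(y))$. The group $\mathrm{QI}(X)$ consists of the self-quasi-isometries of $X$ modulo finite $d_\infty$-distance.

Groups carry left-invariant word metrics. We write $|g|=d(1,g)$, and $\mathcal N_r(A)$ is the closed $r$-neighborhood of $A$. Connectedness refers to the Cayley graph.

In detail, a quasi-isometry $f\colon H\to G$ is *algebraic* if there are a finite-index subgroup $H_1\le H$, a finite normal subgroup $N\le G$ and a homomorphism $\varphi\colon H_1\to G/N$ such that $d(f(h)N,\varphi(h))$ is bounded on $H_1$. Then $\varphi$ has finite kernel and finite-index image. There are only countably many algebraic quasi-isometries up to bounded distance.

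A subgroup $P\le G$ has *codimension one* if the Schreier graph $P\backslash G$ has at least two ends. Groups with property (T) have no such subgroup [NR].

### 2.2 Morse boundary

Let $X$ be a proper geodesic space. A geodesic is *$\mu$-Morse* if every $(\lambda,\varepsilon)$-quasi-geodesic with endpoints on it stays within $\mu(\lambda,\varepsilon)$ of it. The Morse boundary $\partial X$ is the set of asymptotic classes of Morse rays, topologized as in [Co].

Let $\partial X^{(3,\mu)}$ be the set of triples of distinct boundary points such that all geodesics between them are $\mu$-Morse. An *$A$-center* of a triple is a point within $A$ of all three sides of some geodesic triangle with those vertices.

**Proposition 2.1** ([MR, Lemmas 3.8 and 3.13, Section 3.3]).

1. *If a $(\lambda,\varepsilon)$-quasi-geodesic is at finite Hausdorff distance from a bi-infinite $\mu$-Morse geodesic, that distance is bounded in terms of $\mu,\lambda,\varepsilon$.*
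2. *The set of $A$-centers of a triple in $\partial X^{(3,\mu)}$ has diameter bounded in terms of $\mu$ and $A$.*
3. *If $X$ is cocompact and $|\partial X|\ge3$, there are $\mu$ and $A$ such that every point of $X$ is an $A$-center of some triple in $\partial X^{(3,\mu)}$.*

Call a homeomorphism of Morse boundaries a *boundary equivalence* if it and its inverse are 2-stable and quasi-Möbius. We use these conditions only in Section 5, and only through the following theorem.

**Theorem 2.2** ([CCM]). *Let $X,Y$ be proper cocompact geodesic spaces with $|\partial X|\ge3$. A homeomorphism $\partial X\to\partial Y$ is induced by a quasi-isometry if and only if it is a boundary equivalence.*

## 3 Preliminaries

Throughout this section, $X$ is a proper geodesic space and $L\le\mathrm{Isom}(X)$ is a closed subgroup acting cocompactly. The main example is a finitely generated group acting on its Cayley graph. We also fix a finitely generated group $H$ quasi-isometric to $X$.

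### 3.1 Spaces of quasi-isometries

Fix $K$ such that the set $\mathcal Q_K$ of $K$-quasi-isometries $H\to X$ is nonempty, and give this set the topology of pointwise convergence.

It is closed in $X^H$, hence completely metrizable. Indeed, the two inequalities pass to limits. If $f_n\to f$ and $d(f_n(x_n),y)\le K$, then $(x_n)$ is bounded and has a constant subsequence, so coarse surjectivity passes to limits too.

The group $L$ acts on $\mathcal Q_K$ by postcomposition, and $H$ acts on the right by $(fh)(x)=f(hx)$. We call a subset *invariant* if both actions preserve it. If $C\subseteq X$ is compact and $LC=X$, then
$$\mathcal Q_K^0=\{f\in\mathcal Q_K: f(1)\in C\}$$
is compact and meets every $L$-orbit.

Define
$$D(f,f')=\inf_{g\in L}d_\infty(f,gf')\in[0,\infty].$$
This is an extended pseudometric. It is unchanged by applying an element of $L$ to either argument, or an element of $H$ to both. Say that $f$ and $f'$ have the same *type* if $D(f,f')<\infty$. Composing with a fixed quasi-isometry $X\to H$ sends distinct types to distinct cosets of the image of $L$ in $\mathrm{QI}(X)$.

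**Lemma 3.1.** *For each $R$, the set $\{(f,f'):D(f,f')\le R\}$ is closed in $\mathcal Q_K\times\mathcal Q_K$.*

*Proof.* Let $f_n\to f$ and $f_n'\to f'$ with $d_\infty(f_n,g_nf_n')\le R+1/n$. The isometries $g_n$ move $f'(1)$ a bounded distance. Since $X$ is proper and $L$ is closed, a subsequence converges to some $g\in L$. Then $d_\infty(f,gf')\le R$. ∎

**Lemma 3.2.** *Let $\Omega\subseteq\mathcal Q_K$ be nonempty and closed, and suppose it contains fewer than $2^{\aleph_0}$ types. Then some nonempty relatively open subset of $\Omega$ has finite $D$-diameter.*

*Proof.* Suppose not. Let $U,U'$ be nonempty open subsets of $\Omega$, possibly equal, and let $n\in\mathbb N$. Pick $f'\in U'$. As $U$ has infinite $D$-diameter, some $f\in U$ has $D(f,f')>n$. By Lemma 3.1 we can shrink $U$ and $U'$ to nonempty open sets on whose product $D>n$.

Fix a complete metric on $\Omega$. Shrinking finitely many times at each stage, we construct nonempty open sets $U_s$, indexed by finite binary words, such that:

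- the closures of $U_{s0}$ and $U_{s1}$ lie in $U_s$;
- if $s$ has length $n$, then $U_s$ has diameter at most $2^{-n}$ in the complete metric;
- $D>n$ on $U_s\times U_t$ whenever $s\ne t$ both have length $n$.

Each infinite binary word $\sigma$ determines a point $f_\sigma\in\bigcap_nU_{\sigma|n}$. For $\sigma\neq\tau$ we have $D(f_\sigma,f_\tau)=\infty$. This gives continuum many types, a contradiction. ∎

**Proposition 3.3.** *Suppose the image of $L$ has index less than $2^{\aleph_0}$ in $\mathrm{QI}(X)$. Then there are $f\in\mathcal Q_K$ and a finite-index subgroup $H_1\le H$ such that $\sup_{h\in H_1}D(fh,f)<\infty$.*

*Proof.* Every nonempty closed invariant set meets the compact set $\mathcal Q_K^0$. So Zorn's lemma gives a minimal one, $\Omega$. By Lemma 3.2, it has a nonempty relatively open subset $V$ of finite $D$-diameter.

By minimality, the sets $gVh$ with $g\in L$ and $h\in H$ cover $\Omega$. Finitely many of them cover $\Omega\cap\mathcal Q_K^0$, and therefore
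$$\Omega=LVh_1\cup\dots\cup LVh_m.$$
Each of these sets has finite $D$-diameter. Thus $\Omega$ contains finitely many types, and its elements of any one type form a set of finite $D$-diameter. The group $H$ permutes these types. Take any $f\in\Omega$, and let $H_1$ be the stabilizer of its type. ∎

### 3.2 Isometries of bounded displacement

For $r\ge0$, put
$$Z_r=\{z\in L: d(zx,x)\le r\text{ for all }x\in X\}.$$
This set is compact and invariant under conjugation in $L$.

**Lemma 3.4.** *Let $f\in\mathcal Q_K$, and let $H_1\le H$ have finite index. Suppose $D(fh,f)<R$ for all $h\in H_1$, and suppose $Z_{3R+2K}$ lies in a compact normal subgroup $N$ of $L$. Then there is a map $\rho\colon H_1\to L$ with*
$$d(f(h),\rho(h)f(1))\le R\qquad\text{for all }h\in H_1$$
*which induces a homomorphism $H_1\to L/N$ with finite kernel and discrete cocompact image.*

*Proof.* Choose $\rho(h)\in L$ with $d_\infty(fh,\rho(h)f)\le R$. Evaluating at $1$ gives the displayed inequality.

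For $h,h'\in H_1$ and $x\in H$, the point $f(hh'x)$ is within $R$ of $\rho(hh')f(x)$ and within $2R$ of $\rho(h)\rho(h')f(x)$. So $\rho(hh')^{-1}\rho(h)\rho(h')$ moves each point of $f(H)$ by at most $3R$. It therefore lies in $Z_{3R+2K}\subseteq N$, and $\rho$ induces a homomorphism to $L/N$.

If $\rho(h)N$ lies in a given compact subset of $L/N$, then $f(h)$ lies in a bounded subset of $X$. This holds for only finitely many $h$, so the kernel is finite and the image is discrete. The set $\rho(H_1)f(1)$ is coarsely dense in $X$, so the image is cocompact. ∎

The hypothesis on $Z_r$ cannot be omitted. For a closed hyperbolic surface $S$, the groups $\pi_1(S)\times\mathbb Z$ and $\pi_1(T^1S)$ are related by a quasi-isometry that is a homomorphism up to bounded error, yet they are not virtually isomorphic. The next two lemmas verify the hypothesis in the cases we need.

**Lemma 3.5.** *Let $L=G$ be a finitely generated group acting on its Cayley graph. If $|\mathrm{QI}(G)|<2^{\aleph_0}$, then each $Z_r$ generates a finite normal subgroup.*

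*Proof.* The set $Z_r$ is finite and invariant under conjugation. By Dicman's lemma [Ro, 14.5.7], a finite conjugation-invariant set of torsion elements generates a finite subgroup. So it suffices to rule out an element $z\in Z_r$ of infinite order.

The centralizer $G_1$ of such a $z$ has finite index, so $\mathrm{QI}(G_1)\cong\mathrm{QI}(G)$. If $G_1/\langle z\rangle$ is finite, then $G_1$ is quasi-isometric to $\mathbb R$. The dilations then give continuum many elements of $\mathrm{QI}(G)$.

Otherwise, let $\ell(x)$ be the word length of the image of $x$ in $G_1/\langle z\rangle$. For $s\in[0,1]$ define
$$u_s(x)=x\,z^{\lfloor s\ell(x)\rfloor}.$$
For a generator $a$ of $G_1$ we have $u_s(x)^{-1}u_s(xa)=az^k$ with $|k|\le1$. So $u_s$ is Lipschitz, and so is its inverse $x\mapsto xz^{-\lfloor s\ell(x)\rfloor}$. Since $\ell$ is unbounded and $|z^k|\to\infty$ as $|k|\to\infty$, we have $d_\infty(u_s,u_t)=\infty$ for $s\ne t$. This is again a contradiction. ∎

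**Lemma 3.6.** *Suppose $|\partial X|\ge3$.*

1. *$\mathrm{QI}(X)$ acts faithfully on $\partial X$.*
2. *For each $K$ there is $R_K$ such that any two $K$-quasi-isometries $f,f'\colon Y\to X$ at finite distance satisfy $d_\infty(f,f')\le R_K$.*
3. *$W=\bigcup_rZ_r$ is a compact normal subgroup of $L$.*

*Proof.* Let $u$ be a self-quasi-isometry of $X$ that fixes $\partial X$ pointwise. By Proposition 2.1(3), each $x\in X$ is an $A$-center of a triple in $\partial X^{(3,\mu)}$. Choose a triangle witnessing this.

The image under $u$ of each side is at finite Hausdorff distance from that side, and Proposition 2.1(1) bounds this distance uniformly. So $x$ and $u(x)$ are both $A'$-centers of the triple, where $A'$ depends only on $X$ and the constants of $u$. Proposition 2.1(2) then bounds $d(x,u(x))$ in terms of the same data.

This proves (1), and applying it to $u=f'\circ\bar f$ proves (2). Finally, (2) gives $W=Z_{R_1}$, which proves (3). ∎

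## 4 Main Theorems

### 4.1 Countability implies rigidity

**Theorem 4.1.** *Let $G$ and $H$ be quasi-isometric finitely generated groups. If $|\mathrm{QI}(G)|<2^{\aleph_0}$, then $G$ and $H$ are virtually isomorphic.*

*Proof.* Let $L=G$ act on its Cayley graph. Proposition 3.3 gives $f$ and $H_1$. By Lemma 3.5, we may apply Lemma 3.4 with $N$ finite. We obtain a homomorphism $H_1\to G/N$ with finite kernel and finite-index image. ∎

This is part (1) of the Main Theorem.

**Theorem 4.2.** *Let $X$ be a proper geodesic space with $|\partial X|\ge3$. Let $L$ be a closed cocompact group of isometries whose image has index less than $2^{\aleph_0}$ in $\mathrm{QI}(X)$. Then every finitely generated group quasi-isometric to $X$ has a finite-index subgroup that maps with finite kernel onto a uniform lattice in $L/W$. Here $W$ is the compact normal subgroup of Lemma 3.6.*

*Proof.* Apply Proposition 3.3, and then Lemma 3.4 with $N=W$. ∎

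### 4.2 Unique continuation makes quasi-isometries algebraic

For the rest of Section 4, let $G$ be finitely generated with $|\partial G|\ge3$, and take $H=L=G$. Let $\Omega_K$ be the set of $K$-quasi-isometries $f\colon G\to G$ with $f(1)=1$. It is compact, and it is a closed subset of $\mathcal Q_{K+1}$ for the Cayley graph. The group $G$ acts on it by homeomorphisms via
$$(f\cdot h)(x)=f(h)^{-1}f(hx).$$
From now on, *invariant* refers to this action.

By Lemma 3.6 there is $R=R(K)$ such that $K$-quasi-isometries $G\to G$ at finite distance are within $R$ of each other. So each type in $\Omega_K$ has $D$-diameter at most $R$, and it is closed by Lemma 3.1. Lemma 3.4 with $N=W$ gives:

$(*)$ *If the type of $f\in\Omega_K$ has finite $G$-orbit, then $f$ is algebraic.*

Say that $G$ has *unique continuation* if the following holds. Whenever $u$ is a quasi-isometry of $G$ and $d(x,u(x))$ is bounded on a union of balls of unbounded radii, it is bounded on all of $G$.

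**Theorem 4.3.** *The following are equivalent.*

1. *Every quasi-isometry of $G$ is algebraic.*
2. *$G$ has unique continuation.*
3. *Each $\Omega_K$ contains finitely many types.*

*Proof.* (3)⇒(1) follows from $(*)$.

(1)⇒(2). Let $u$ have bounded displacement on a union of balls $B(x_n,n)$, and let $\varphi\colon G_1\to G/N$ be a homomorphism close to $u$. We may assume $x_n\in G_1$. Write $\bar x=xN$. There is $A$ such that $|\varphi(x)^{-1}\bar x|\le A$ for all $x\in G_1\cap B(x_n,n)$.

Pass to a subsequence on which $c=\varphi(x_n)^{-1}\bar x_n$ is constant. Taking $x=x_nh$ with $n$ large gives
$$d(\varphi(h),c\bar h)\le A\qquad\text{for all }h\in G_1.$$
Hence $|\bar x^{-1}c\bar x|\le2A$ on $G_1\cap B(x_n,n)$.

Pass to a further subsequence on which $c'=\bar x_n^{-1}c\bar x_n$ is constant. Then $|\bar h^{-1}c'\bar h|\le 2A$ for all $h\in G_1$. So $c'$, and therefore $c$, has finite conjugacy class. Thus $d(c\bar h,\bar h)$ is bounded, and $u$ is at bounded distance from the identity.

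(2)⇒(3). Suppose $\Omega_K$ contains infinitely many types. By compactness, some type is not open. So there is a convergent sequence $f_n\to f$ with $d_\infty(f_n,f)=\infty$.

Let $x_n$ be a shortest element with $d(f_n(x_n),f(x_n))>R$. Then $|x_n|\to\infty$. Comparing with a shorter neighbor of $x_n$ gives $d(f_n(x_n),f(x_n))\le R+4K$. So, along a subsequence, the maps
$$x\mapsto f(x_n)^{-1}f(x_nx),\qquad x\mapsto f(x_n)^{-1}f_n(x_nx)$$
converge to $K$-quasi-isometries $F$ and $F'$. Since $G$ is discrete, $d(F(1),F'(1))>R$.

The $n$-th pair of maps are within $R$ of each other on the open ball of radius $|x_n|$ about $x_n^{-1}$. Given $m$, for large $n$ this ball contains a ball $B(y,m)$ with $|y|=m+1$, where $y$ lies on a geodesic from $1$ to $x_n^{-1}$. There are only finitely many candidates for $y$. So $F$ and $F'$ are within $R$ on some ball of radius $m$.

Unique continuation, applied to $\bar F\circ F'$, now gives $d_\infty(F,F')<\infty$. Then $d_\infty(F,F')\le R$, a contradiction. ∎

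### 4.3 Non-algebraic quasi-isometries give codimension-one subgroups

**Lemma 4.4.** *Let $M\subseteq\Omega_K$ be closed and invariant, with finitely many types. Then $M$ has an open neighborhood $U$ with the following property. If $f\in\Omega_K$, and $A\subseteq G$ is a nonempty connected set with $f\cdot x\in U$ for all $x\in A$, then $f$ is within $R$ on $A$ of a map whose type occurs in $M$.*

*Proof.* We first find $n$ such that any $m,m'\in M$ agreeing on $B(1,n)$ are at finite distance.

The types partition $M$ into finitely many closed sets. So for large $n$ such maps have the same type, and $d_\infty(m,gm')\le R$ for some $g$ with $|g|\le R$. This $g$ moves each point of $m'(B(1,n))$ by at most $R$. Hence it moves each point of $B(1,n/K-2K)$ by at most $R+2K$. There are finitely many $g$ with $|g|\le R$, so for large $n$ this forces $g\in W$. Then $d_\infty(m,m')<\infty$.

Let $U$ be the set of maps agreeing on $B(1,n+1)$ with some element of $M$. For $x\in A$, choose $m_x\in M$ agreeing there with $f\cdot x$, and put
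$$F_x(y)=f(x)\,m_x(x^{-1}y).$$
Then $F_x=f$ on $B(x,n+1)$.

If $x,x'\in A$ are adjacent, then $F_x$ and $F_{x'}$ agree on $B(x,n)$. Their normalizations at $x$ are $m_x$ and $m_{x'}\cdot(x'^{-1}x)$, which both lie in $M$. So $F_x$ and $F_{x'}$ are at finite distance.

As $A$ is connected, all the $F_x$ are at finite distance from one another, and hence within $R$. Since $f(x)=F_x(x)$, any one of them is the required map. ∎

For $P\le G$, call a component of $G\setminus\mathcal N_r(P)$ *deep* if $d(\cdot,P)$ is unbounded on it.

**Theorem 4.5.** *Suppose $|\mathrm{QI}(G)|<2^{\aleph_0}$ and some quasi-isometry of $G$ is not algebraic. Then there are a quasi-isometry $f$, a subgroup $P$ and a number $r$ such that:*

1. *on each component of $G\setminus\mathcal N_r(P)$, the map $f$ is uniformly close to an algebraic quasi-isometry;*
2. *there are at least two deep components, and the stabilizer in $P$ of each has codimension one in $G$;*
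3. *for each deep component $A$ there is $s$ such that $G\setminus A$ has no infinite family of translates that are pairwise more than $s$ apart.*

*Proof.* By Theorem 4.3, some $\Omega_K$ contains infinitely many types.

**Claim.** *Among the closed invariant subsets of $\Omega_K$ with infinitely many types, there is a minimal one.*

**Proof of Claim.** Suppose a chain of such sets has an intersection $M$ with finitely many types. Take $U$ from Lemma 4.4. By compactness, some member of the chain lies in $U$. Applying the lemma with $A=G$ shows that all types of that member occur in $M$, a contradiction. So Zorn's lemma applies.

Let $\Omega$ be such a minimal set. Lemma 3.2 gives a nonempty relatively open $V\subseteq\Omega$ whose elements all have the same type. By minimality, the closed invariant set $M=\Omega\setminus(V\cdot G)$ has finitely many types. So the type of $V$ has infinite orbit. Fix $f\in V$, and let $P$ be the stabilizer of its type. Then $P$ has infinite index, and the type of $f$ does not occur in $M$.

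**Proof of (1).** Take $U$ from Lemma 4.4 for this $M$. The compact set $\Omega\setminus U$ is covered by finitely many translates $V\cdot h_i$. Let $r=\max|h_i|$.

If $f\cdot x\notin U$, then $f\cdot xh_i^{-1}\in V$ for some $i$. So $xh_i^{-1}\in P$ and $x\in\mathcal N_r(P)$. Thus, on each component $A$ of $G\setminus\mathcal N_r(P)$, the map $f$ is within $R$ of a map $F_A$ whose type occurs in $M$. By $(*)$, $F_A$ is algebraic.

**Proof of (2).** Every component contains a vertex at distance $r+1$ from $P$, and such vertices form finitely many $P$-orbits. So there are finitely many $P$-orbits of components, and those that are not deep all lie in some $\mathcal N_{r'}(P)$. Since $P$ has infinite index, some component $A$ is deep.

If $A$ were the only deep component, it would be $P$-invariant and hence coarsely dense in $G$. Then $d_\infty(f,F_A)<\infty$, which is impossible because these maps have different types.

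Now let $P_A$ be the stabilizer in $P$ of a deep component $A$. Any element of $P$ carrying a vertex of $A$ into $A$ lies in $P_A$. So the edges leaving $A$ form finitely many $P_A$-orbits. The function $d(\cdot,P)$ is $P_A$-invariant and is unbounded on both $A$ and $G\setminus A$. Therefore finitely many edges separate $P_A\backslash G$ into two infinite sets.

**Proof of (3).** The map $\bar F_A\circ f$ has bounded displacement on $A$ but not on $G$. After bounded changes, it and a quasi-inverse become maps $u$ and $v$ that fix $A$ pointwise. Choose $s\ge1$ such that $uv$ and $vu$ are within $s$ of the identity, and put $E=G\setminus A$.

If $x\in E$ and $u(x)\in A$, then $vu(x)=u(x)$, so $d(x,u(x))\le s$. Hence $u(E)\subseteq\mathcal N_s(E)$, and likewise for $v$.

Suppose the translates $g_iE$, for $i\in\mathbb N$, are pairwise more than $s$ apart. For $I\subseteq\mathbb N$, let $u_I$ equal $g_iug_i^{-1}$ on $g_iE$ for each $i\in I$, and the identity elsewhere. Define $v_I$ in the same way.

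For $i\in I$, these maps agree with the conjugates of $u$ and $v$ on all of $\mathcal N_s(g_iE)$. So they are Lipschitz and are quasi-inverse to each other. If $I\ne J$, then $d_\infty(u_I,u_J)=\infty$. This gives continuum many elements of $\mathrm{QI}(G)$, a contradiction. ∎

Part (2) of the Main Theorem follows from Theorem 4.5(2).

## 5 Applying the main results to Morse boundaries

Let $G$ be finitely generated with $|\partial G|\ge3$. Theorem 2.2 and Lemma 3.6(1) identify $\mathrm{QI}(G)$ with the group of boundary equivalences $\partial G\to\partial G$. Theorem 4.1 therefore strengthens the Paulin-type theorems as follows. In particular, the corollary applies to the hierarchically hyperbolic groups of [MR].

**Corollary 5.1.** *Suppose $\partial G$ has at least three points and fewer than continuum many self-equivalences. For a finitely generated group $H$, there is a boundary equivalence $\partial G\to\partial H$ if and only if $G$ and $H$ are virtually isomorphic.*

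Some hypothesis of this kind is necessary. All closed hyperbolic 3-manifold groups have equivalent boundaries, but they fall into infinitely many commensurability classes.

Theorems 4.3 and 4.5, together with the countability of the algebraic quasi-isometries, give a dichotomy.

**Corollary 5.2.** *Suppose $|\partial G|\ge3$ and $G$ has no codimension-one subgroup, as is the case when $G$ has property (T). Then exactly one of the following holds.*

1. *Every self-equivalence of $\partial G$ is induced by an algebraic quasi-isometry. In this case every finitely generated group quasi-isometric to $G$ is virtually isomorphic to $G$.*
2. *There are continuum many self-equivalences of $\partial G$. In this case some nontrivial one is induced by a quasi-isometry whose displacement is uniformly bounded on arbitrarily large balls.*

Finally, a locally compact group containing a lattice is unimodular, and $L$ is unimodular whenever $L/W$ is. So Theorem 4.2 gives an obstruction to being quasi-isometric to any group.

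**Corollary 5.3.** *Let $X$ be a proper cocompact geodesic space with $|\partial X|\ge3$. Suppose $\mathrm{Isom}(X)$ is not unimodular, and its image has countable index in the group of self-equivalences of $\partial X$. Then $X$ is not quasi-isometric to any finitely generated group.*
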